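# Finite cyclicity of canard cycles in analytic slow-fast families

Claude

*Autonomous unpublished manuscript*

## 1. Summary.

We bound the number of limit cycles born from a canard cycle in a real-analytic slow-fast family, with no condition on its slow divergence integral. The basic example of such a family is
$$\dot x=f_1(x,y,\varepsilon,\lambda),\qquad \dot y=\varepsilon f_2(x,y,\varepsilon,\lambda),$$
where $\varepsilon>0$ is small and $\lambda$ is a finite-dimensional parameter. For $\varepsilon=0$ there is a curve of singular points. A *canard cycle* is a closed curve made of regular orbits and of arcs of this curve, some attracting and some repelling. Its *cyclicity* is the largest number of limit cycles that can converge to it simultaneously as $(\varepsilon,\lambda)\to0$.

Roussarie's conjecture [R2] asserts that every limit periodic set of an analytic family has finite cyclicity. For canard cycles, the classical tool is the slow divergence integral, a function on the layer of neighbouring canard cycles. A zero of finite multiplicity $\ell$ gives cyclicity at most $\ell+1$ [D, DDR]. When this integral vanishes identically, it gives no information. The recent uniform bound [O] settles the question for polynomial families, but its statement does not apply to other analytic families. To our knowledge, the analytic case of infinite multiplicity has remained open.

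Theorem 3.2 settles this case for the two usual kinds of cycles in a canard explosion: those through a slow-fast Hopf point, without head or with head. The number of parameters is arbitrary, and no Liénard form is assumed.

The proof compares two holonomies, obtained by turning around the attracting and the repelling branch in the complex domain. Unlike the return map, they are analytic at $\varepsilon=0$. If their difference is not too small, it controls the limit cycles. Otherwise the two branches are approximately conjugate. The main step shows that this conjugacy, convergent at first near one point, converges along the whole branch. At the turning point it is the sum of an analytic function of $x$ and an analytic function of $\sqrt\varepsilon/x$, and finiteness follows. For a cycle with head, the jump point forbids such a conjugacy.

The bound is not effective. We treat only unfoldings in which the curve of singular points persists at $\varepsilon=0$, and only cycles with one turning point. Earlier work is discussed in Section 6.

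**Keywords:** canard cycle, finite cyclicity, turning point, holonomy, composite expansion.

**AMS classification:** 34C07, 34E15, 34E17, 37G15.

## 2. Three introductory examples.

### 2.1. A centre.

The system $\dot x=y+x^2$, $\dot y=-\varepsilon x$ has the first integral $e^{2y/\varepsilon}(y+x^2-\varepsilon/2)$. By the symmetry $x\mapsto-x$, the slow divergence integral of every canard cycle vanishes. Thus the finite multiplicity criterion fails for every unfolding of this system.

### 2.2. Zeros invisible to expansions in $\varepsilon$.

Limit cycles will be zeros of a difference $D_+-D_-$ of transition maps. Take $Y,Y_1,\dots,Y_N\in[1,2]$ with $N\ge2$, and put
$$D_-(Y)=e^{-Y/\varepsilon},\qquad D_+=\psi\circ D_-,\qquad \psi(w)=w+\prod_j\big(w-e^{-Y_j/\varepsilon}\big).$$
The difference vanishes at each $Y_j$, although $\log(D_+'/D_-')$ is exponentially small. No expansion in powers of $\varepsilon$ can bound $N$. One has to show that the map playing the role of $\psi$ belongs to an analytic family with finitely many parameters.

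### 2.3. Convergence spreads.

The equation $\varepsilon\,d\zeta/ds=\zeta+\varepsilon\beta(s)$ has the formal solution $-\sum_{j\ge0}\varepsilon^{j+1}\beta^{(j)}(s)$. If this series converges at one point, then $\beta$ is entire of exponential type, and the series converges at every point. Proposition 4.2 is a nonlinear version of this fact, modulo an ideal of parameters.

## 3. The finiteness theorem.

### 3.1. Definitions and statement.

Let $X_{\varepsilon,\lambda}$ be a family of vector fields on an open subset of $\mathbb R^2$, real analytic in all variables, with $(\varepsilon,\lambda)$ near $0\in\mathbb R^{1+m}$. A *slow arc* is a compact arc $I\times\{0\}$ in analytic coordinates $(x,z)$, depending analytically on $\lambda$, in which
$$\dot x=zA(x,z,\lambda)+\varepsilon p(x,z,\varepsilon,\lambda),\qquad \dot z=zB(x,z,\lambda)+\varepsilon q(x,z,\varepsilon,\lambda).\tag{3.1}$$
An index $\lambda$ denotes restriction to $z=\varepsilon=0$. The transverse eigenvalue is $B_\lambda$, and the slow velocity is $\omega_\lambda=p_\lambda-A_\lambda q_\lambda/B_\lambda$.

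**Definition 3.1.** Consider a slow arc with $0\in I$, on which $B_0(x)/x$ is analytic and positive.

- It is a *canard arc* if $0$ is interior to $I$, $q_0(0)=0$, and $\omega_0>0$ on $I$.
- It is a *jump arc* if $0$ is the right end of $I$, $A_0(0)q_0(0)\ne0$, and $\omega_0>0$ on $I\setminus\{0\}$.

A *canard cycle with $n\ge0$ jumps* is a Jordan curve $\Gamma$ running through $\mathcal C,\gamma_0,J_1,\gamma_1,\dots,J_n,\gamma_n$. Here $\mathcal C$ is a canard arc and the $J_i$ are jump arcs. Each $\gamma_i$ is a regular orbit of $X_{0,0}$ from the right end of the preceding arc to the left end of the next one, in cyclic order.

**Theorem 3.2.** *For every such cycle $\Gamma$ there are $N\in\mathbb N$ and $\rho>0$ with the following property. If $0<\varepsilon<\rho$ and $|\lambda|<\rho$, then $X_{\varepsilon,\lambda}$ has at most $N$ limit cycles at Hausdorff distance less than $\rho$ from $\Gamma$.*

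*Remarks.* 1. A slow-fast Hopf point is the point $x=0$ of a canard arc with $A_0(0)\neq0$. In Example 2.1, take $z=y+x^2$. Canards without head have $n=0$, and the usual canards with head have $n=1$.

2. Nothing is assumed about the way in which $\lambda$ unfolds the cycle.

3. Time reversal gives the same result when all the jumps lie on the repelling side. Jumps on both sides, and the jump breaking mechanism, are not covered.

We use the standard description of orbits near normally hyperbolic arcs [F] and generic jump points [KS]. Let $\Sigma$ be a short segment transverse to $\gamma_0$. Forward orbits from $\Sigma$ follow $\gamma_0,J_1,\dots,\gamma_n$ and then the attracting half of $\mathcal C$. Backward orbits follow its repelling half. Over compact subintervals of the open halves, they satisfy
$$z/\varepsilon=-q_\lambda/B_\lambda+O(\varepsilon).\tag{3.2}$$
We also use that a periodic orbit in the plane meets a transversal arc at most once.

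*Plan of the proof.* Suppose that the theorem is false. Then there are parameters $(\varepsilon_k,\lambda_k)\to0$, with $\varepsilon_k>0$, having $N_k\to\infty$ limit cycles which converge to $\Gamma$. In this section we derive a contradiction from Propositions 3.7 and 3.8. Those are proved in Section 5, with the tools of Section 4.

### 3.2. Changes of parameter.

Put $\varepsilon=\eta^2$ and $t=(\eta,\lambda)$, with $\eta_k>0$. We write $\langle\phi\rangle$ for the product of $\phi$ by an analytic function. The symbols $O$ and $o$ refer to the sequence $t_k$, from which we extract subsequences freely.

**Lemma 3.3.** *Let $f_1,\dots,f_r$ be real-analytic germs at $0$. After extraction, there are an analytic map $\pi:(\mathbb R^{1+m},0)\to(\mathbb R^{1+m},0)$ and points $\tilde t_k\to0$ with $\pi(\tilde t_k)=t_k$, such that each $f_i\circ\pi$ is zero or a monomial times a unit, and these germs are totally ordered by divisibility.*

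This is Hironaka's theorem in the form [BM, Theorem 4.4 and Lemma 4.7], applied to the product of the nonzero $f_i$ and of their nonzero differences.

We call this operation a *change of parameter*, and we keep the letters $t,t_k$. We always include $\eta$ and $\varepsilon$ among the $f_i$. After changing signs and absorbing a unit into a coordinate, we have
$$t=(t',t''),\qquad \eta=(t')^b,\qquad\text{all }b_j\ge1 .$$

Let $\Phi(Y,t)$ be analytic near $(Y_*,0)$. The real and imaginary parts of its Taylor coefficients in $Y$ generate an ideal, and finitely many of them suffice. Applying the lemma to these, we obtain either $\Phi=0$ or
$$\Phi=\delta(t)\,\Phi_1(Y,t),\qquad \delta\text{ a monomial},\quad \Phi_1(\cdot,0)\not\equiv0 .\tag{3.3}$$

### 3.3. Normal forms.

On each arc, translate $x$ so that $B_\lambda(0)=0$. On $\mathcal C$, put
$$a=q_\lambda(0),\qquad v_*=-(q_\lambda-a)/B_\lambda,\qquad \omega_*=p_\lambda+A_\lambda v_* .$$
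These functions are analytic. With $z=\varepsilon(v_*+y)$ and $y$ small, we have $\dot x>0$ and
$$\varepsilon\frac{dy}{dx}=\frac{B_\lambda y+a}{\omega_*+A_\lambda y}+\langle\varepsilon\rangle .\tag{3.4}$$

**Lemma 3.4.** *After a change of parameter, $a=\langle\varepsilon\rangle$.*

*Proof.* By Lemma 3.3 it suffices to show that $a/\varepsilon$ is bounded along the sequence. Suppose that $a/\varepsilon\to+\infty$; the other sign is symmetric. Fix small $\bar x,c>0$. In the $(x,y)$-plane, consider the broken line through $(-\bar x,c)$, $(-\bar x,0)$, $(\bar x,0)$, $(\bar x,-c)$.

The flow crosses its vertical sides to the right and its horizontal side upwards. After rounding the corners, it is therefore a transversal arc. By (3.2), a periodic orbit near $\Gamma$ has $y=-a/B_\lambda+O(\varepsilon)$ at $x=\pm\bar x$. It thus meets both vertical sides, which is impossible. ∎

*Thin coordinates.* Put $\zeta=y\exp(A_\lambda y/\omega_*)$ and $s=\int_0^xB_\lambda/\omega_*\,dx$. Then (3.4) becomes $\varepsilon\,d\zeta/dx=(B_\lambda/\omega_*)\zeta+\langle\varepsilon\rangle$. Change the coordinate $x$ analytically so that $s=x^2/2$. Along the whole of $\mathcal C$ we obtain
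$$\varepsilon\frac{d\zeta}{dx}=x\zeta+\varepsilon Q(x,\zeta,t),\tag{3.5}$$
with $Q$ analytic near $I\times\{0\}\times\{0\}$.

The same computation, with $a$ replaced by $0$, applies at complex points $x\ne0$ near $J_1$. There $s$ is any primitive of $B_\lambda/\omega_\lambda$. Away from $x=0$, both equations have the form
$$\varepsilon\frac{d\zeta}{ds}=\zeta+\langle\varepsilon\rangle .\tag{3.6}$$

*Wide coordinates.* We give the index $+$ to the end of $\gamma_0$ from which it leaves, and the index $-$ to its other end. Near either end, let $\xi$ be the first integral of $A\partial_x+B\partial_z$ equal to $x$ on $z=0$. Then $\dot\xi=\varepsilon(\omega_\lambda+\langle z\rangle+\langle\varepsilon\rangle)$, so that
$$\varepsilon\,dz/d\xi=zB_\lambda/\omega_\lambda+\langle z^2\rangle+\langle\varepsilon\rangle.$$
Linearize the simple zero $z=0$ of the right side at $\varepsilon=0$, by a coordinate $Z=z+\langle z^2\rangle$. Take $s=s(\xi)$, with the function $s$ above. Since $\omega_\lambda=\omega_*+\langle\varepsilon\rangle$, we obtain
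$$\varepsilon\frac{dZ}{ds}=Z+\varepsilon P_\pm(s,Z,t).\tag{3.7}$$
Multiplying $Z$ by a constant, we may assume that $\gamma_0$ lies in $Z>0$ and that $P_\pm$ is analytic for complex $|Z|\le3$.

To link the two systems of coordinates, put $Z=\varepsilon v$ and $v_\pm(s)=-P_\pm(s,0,0)$. A point $(s,v)$ with $v$ near $v_\pm(s)$ has thin coordinates $(s+\langle\varepsilon\rangle,\zeta)$. At $t=0$, the equilibrium $v_\pm$ corresponds to $\zeta=0$. Following the orbit over the distance $\langle\varepsilon\rangle$ is a regular problem in the variable $s/\varepsilon$. Hence there is an analytic function $\Theta_\pm(s,v,t)$ such that $v(s)$ and $\zeta(s)=\Theta_\pm(s,v(s),t)$ describe the same orbit. At $v=v_\pm$, $t=0$, it satisfies $\Theta_\pm=0$ and $\partial_v\Theta_\pm\ne0$.

### 3.4. Transition maps.

Take for $\Sigma$ the line $Z=1$ of the chart $-$. Its coordinate is $Y=s$, and $\gamma_0$ meets it at $Y_*$. The backward orbit of $Y$ meets the line $Z=1$ of the chart $+$ at $s=g(Y,t)$. The function $g$ is analytic and $g_Y\ne0$. We denote by $\mathbb D$ a complex disc centred at $Y_*$, which we shrink finitely many times.

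Let $Z_\pm(s;Y)$ be the solution of (3.7) equal to $1$ at $s=Y$. We work in a disc of the $s$-plane whose diameter times $\sup|P_\pm|$ is at most $1/20$. Variation of constants along segments shows that, in this disc,
$$|Z_\pm|<2\ \text{ if }\operatorname{Re}(s-Y)\le\varepsilon/2,\qquad |Z_\pm|\le 21/20\ \text{ if }\operatorname{Re}(s-Y)\le0,\tag{3.8}$$
and that $Z_\pm$ is holomorphic in these regions.

Fix a real $s_1<Y_*$ in the disc, and shrink $\mathbb D$ so that $\operatorname{Re}Y-s_1$ is bounded below by a positive constant. Put $D(Y)=Z_-(s_1;Y)$. Variation of constants and the variational equation give, on $\mathbb D$,
$$D/\varepsilon=v_-(s_1)+o(1),\qquad D'=-\varepsilon^{-1}\exp\big((s_1-Y)/\varepsilon+O(1)\big).\tag{3.9}$$
Thus the orbit enters the thin coordinates with $\zeta=o(1)$.

If $n=0$, continue it in (3.5) from $x_1=-\sqrt{2s_1}$ to $x=0$. Since $|x|$ decreases, $\zeta$ remains $o(1)$. Let $D_-(Y)$ be its final value. For every $n$, define $D_+(Y)$ in the same way, going backwards from $g(Y)$. For $n\ge1$, put $D_-=G\circ D$, where $G$ is the transition from $s=s_1$ to the line $x=0$ of $\mathcal C$.

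Let $L,L_\pm$ be the holomorphic extensions of $\log|D'|$ and $\log|D_\pm'|$ from the real axis. The variational equation of (3.5) gives
$$L_+=-\frac g\varepsilon+2\log\frac1\varepsilon+O(1),\qquad L_-=-\frac Y\varepsilon+2\log\frac1\varepsilon+O(1)\quad(\text{the latter if }n=0).\tag{3.10}$$

Put $\ell_+=g(Y_*,0)$ and, for $n\ge1$, $\ell_J=-\int_{J_1}B_0/\omega_0\,dx$. These are the absolute slow divergence integrals of the repelling half of $\mathcal C$ and of $J_1$.

**Lemma 3.5.** *If $n\ge1$, then $D_-$ is holomorphic on $\mathbb D$, and $L_-'-L'=O(e^{-c/\varepsilon})$ for some $c>0$. Moreover $\limsup\varepsilon L_-(Y_*)<-\ell_J$.*

*Proof.* Consider the real orbit of $Y_*$, up to the line $x=0$ of $\mathcal C$. Near the slow arcs, it passes through finitely many regions in each of which a coordinate moves with speed at least a constant times $\varepsilon$. Near a jump point this coordinate is a first integral of $A\partial_x+B\partial_z$. Hence the orbit takes time $O(1/\varepsilon)$, and the inverse of its speed is $O(1/\varepsilon)$.

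The divergence of $X_{0,0}$ is nonpositive on the arcs followed. The orbit spends a bounded time outside any fixed neighbourhood of them. So the integral of the divergence over any part of the orbit is at most $o(1/\varepsilon)$. On compact normally hyperbolic subarcs, $\varepsilon$ times this integral tends to $\int B_0/\omega_0\,dx$. Liouville's formula gives the last assertion, the inequality being strict because of the attracting half of $\mathcal C$.

In the frame formed by the field and its normal, the variational equation is triangular. The preceding bounds therefore show that, for any $c>0$ and large $k$, the linearized forward flow between any two points of the orbit has norm at most $e^{c/\varepsilon}$. By Duhamel's formula, a complex initial displacement of size $e^{-3c/\varepsilon}$ remains $O(e^{-2c/\varepsilon})$.

Both sections are crossed with transverse speed of order $\varepsilon$. Thus $G$ is holomorphic for such displacements, and Liouville's formula shows that $\log G'$ varies by $O(e^{-c/\varepsilon})$. By (3.9), $D(\mathbb D)$ lies in this domain if $c$ is small. Cauchy's inequality finishes the proof. ∎

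Put $M=L_+-L_-$. The $N_k$ limit cycles give isolated zeros of $D_+-D_-$ which tend to $Y_*$. By Rolle's theorem,

$(*)$ *for large $k$, $M$ is not constant, $M$ has at least $N_k-1$ real zeros in $\mathbb D$, and $M'$ has at least $N_k-2$.*

Indeed, if $M$ were constant, $D_+-D_-$ would be an affine function of the monotone function $D_-$.

### 3.5. Holonomies.

With $Z=e^\theta$, equation (3.7) becomes $ds/d\theta=\varepsilon/(1+\varepsilon e^{-\theta}P_\pm)$, which is regular at $\varepsilon=0$. Its solution equal to $Y$ at $\theta=0$ is
$$S_\pm(\theta;Y)=Y+\varepsilon\theta+\langle\varepsilon^2\rangle .$$
It is analytic in $(\theta,Y,t)$ for $|\operatorname{Re}\theta|\le1$, $|\operatorname{Im}\theta|\le4\pi$. Define the holonomies $h_\pm$ on $\Sigma$ by
$$h_-(Y)=S_-(2\pi i;Y),\qquad g(h_+(Y))=S_+(2\pi i;g(Y)).$$

For $\theta\in[0,2\pi i]$, the path $S_\pm$ stays in the first region of (3.8). Hence a point and its image under the holonomy define the same solution. Therefore $D\circ h_-=D$ and $D_\pm\circ h_\pm=D_\pm$. Differentiate, and use (3.9) and (3.10) to determine the multiple of $2\pi i$. This gives
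$$L\circ h_--L+\log h_-'=-2\pi i=L_+\circ h_+-L_++\log h_+' .\tag{3.11}$$
For $n=0$, the first identity also holds for $L_-$.

The function
$$H=(h_+-h_-)/\varepsilon=2\pi i\,(1/g_Y-1)+\langle\varepsilon\rangle\tag{3.12}$$
is analytic in $(Y,t)$. By (3.3) we may write
$$H=\delta(t)\,u(Y,t),\qquad \delta=\delta'(t')\,d(t''),\qquad u(\cdot,0)\not\equiv0,$$
with monomials $\delta'$ and $d$. If $H=0$, we put $d=0$ and $\delta'=u=1$. Since $\delta'$ divides a power of $\varepsilon$, we have $|d|\le|\delta|\varepsilon^{-N}$ for some $N$.

**Lemma 3.6.** *Let $R=L_+-L$. If $n=0$, we may instead take $R=M-F(D_-,t)$, with $F$ analytic near the origin. Suppose that $\delta(t_k)\ne0$ and that $R'=O(|\delta|\varepsilon^{-N})$ on $\mathbb D$ for some $N$. Then, on a smaller disc, $\varepsilon R'/\delta$ converges uniformly to a function which is not identically zero.*

*Proof.* The term $F(D_-,t)$ is invariant under $h_-$. By (3.11), and since $\varepsilon L_+'=-g_Y+o(1)$,
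$$R\circ h_--R=L_+\circ h_--L_+\circ h_++\log(h_-'/h_+')=\delta\,\big(g_Yu+o(1)\big).$$
On a smaller disc, Taylor's formula and Cauchy's inequality show that the left side is $2\pi i\varepsilon R'+O(\varepsilon^2\sup|R'|)$. Thus a bound $R'=O(|\delta|\varepsilon^{-j})$ with $j\ge2$ improves to $O(|\delta|\varepsilon^{1-j})$. After finitely many steps, $R'=O(|\delta|/\varepsilon)$. The same identity then gives $\varepsilon R'/\delta\to g_Yu/(2\pi i)$, evaluated at $t=0$. ∎

### 3.6. End of the proof.

**Proposition 3.7.** *Let $n=0$, and suppose that $g=Y+\varepsilon\kappa(Y,t)$ with $\kappa$ analytic and $\kappa(Y_*,0)=0$. Then there are $N$ and a real-analytic germ $F(w,t)$ at the origin such that, on $\mathbb D$,*
$$\big(M-F(D_-,t)\big)'=O(|\delta|\varepsilon^{-N}).$$

**Proposition 3.8.** *If $n\ge1$ and $\ell_+>\ell_J$, then $d=1$.*

*Proof of Theorem 3.2 for $n\ge1$.* If $\ell_+\le\ell_J$, then Lemma 3.5, (3.9) and (3.10) give $M>0$ on a fixed interval around $Y_*$. This contradicts $(*)$.

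Otherwise $d=1$, so $|\delta|\ge\varepsilon^N$. Lemma 3.6 applies to $R=L_+-L$, because $R'=O(1/\varepsilon)$. By Lemma 3.5, $\varepsilon M'/\delta$ has the same nonzero limit as $\varepsilon R'/\delta$. By Hurwitz's theorem, $M'$ has a bounded number of zeros near $Y_*$. This contradicts $(*)$. ∎

*Proof of Theorem 3.2 for $n=0$.* Apply (3.3) to $Y-g$. If $\varepsilon$ does not divide $Y-g$, then $Y-g=\delta_0\Phi_1$ with $\varepsilon/\delta_0\to0$. By (3.10), $\varepsilon M/\delta_0\to\Phi_1(\cdot,0)\not\equiv0$, and Hurwitz's theorem contradicts $(*)$.

So $g=Y+\varepsilon\kappa$. Moving one of the two lines $Z=1$ to $Z=e^{-\vartheta}$, with $\vartheta>0$, changes $\kappa(Y_*,0)$ by $\vartheta$ or by $-\vartheta$, according to the line. After such a move and a rescaling of $Z$, we have $\kappa(Y_*,0)=0$. We make the constructions of Sections 3.4 and 3.5 with these lines.

Let $F$ be given by Proposition 3.7, and put $R=M-F(D_-,t)$. By a last change of parameter and Weierstrass preparation,
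$$F_w=c(t)\,\Xi(w,t)\,U(w,t).$$
Here all factors are real, $c$ may be zero, $U$ is a unit, and $\Xi$ is a monic polynomial in $w$, of degree $\nu-1$ say. Since $D_-\to0$ uniformly,
$$\frac{M'}{U(D_-)\,D_-'}=c\,\Xi(D_-)+\frac{R'}{U(D_-)\,D_-'} .\tag{3.13}$$

If $\delta(t_k)=0$, then $R'=0$. So $M'$ vanishes identically or has at most $\nu-1$ real zeros, contrary to $(*)$.

Otherwise apply the derivation $\partial=e^{-L_-}\,d/dY$ to (3.13), $\nu$ times. This removes the first term on the right. If $\phi_k\to\phi$ uniformly, then $\varepsilon L_-'\to-1$ gives, on a smaller disc,
$$\partial\big(e^{-jL_-}\phi_k\big)=\varepsilon^{-1}e^{-(j+1)L_-}\big(j\phi+o(1)\big).$$
By Lemma 3.6, the result of the $\nu$ derivations is a nowhere vanishing factor times a function with a nonzero limit. It therefore has a bounded number of zeros near $Y_*$. By Rolle's theorem so does $M'$, contrary to $(*)$. ∎

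## 4. Conjugacies modulo a monomial: general study.

### 4.1. Notation.

In this section $t=(t',t'')$ is complex, $\eta=(t')^b$ and $\varepsilon=\eta^2$. The symbol $d$ denotes either $0$ or a nonconstant monomial in $t''$, and $\equiv$ denotes congruence modulo $d$.

Let $\Pi$ delete from a Taylor series in $t''$ the monomials divisible by $d$. If $d=0$, then $\Pi$ is the identity. On a fixed polydisc in $t''$, repeated use of the Schwarz lemma gives
$$|f-\Pi f|\le C|d|\sup|f| .\tag{4.1}$$
Analytic operations respect congruences. Since $\varepsilon$ and $d$ have no common variable, $\varepsilon f\equiv0$ implies $f\equiv0$. If $f$ is congruent to a multiple of every power of $\varepsilon$, then $f\equiv0$.

**Definition 4.1.** Consider two equations $\varepsilon\,d\zeta/ds=f_i(s,\zeta,t)$, $i=1,2$. The *defect* of a function $W(s,\zeta,t)$ is
$$\mathcal E=\varepsilon W_s+f_1W_\zeta-f_2(s,W,t).$$
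We call $W$ a *conjugacy* from the first equation to the second if $\mathcal E\equiv0$. It is *reduced* if $\Pi W=W$.

### 4.2. Continuation of conjugacies.

**Proposition 4.2.** *Let $\Lambda\subset\mathbb C$ be a segment with an end at $s_0$. Let $f_i=\zeta+\varepsilon Q_i$, with $Q_1,Q_2$ analytic near $\Lambda\times\{0\}\times\{0\}$. Let $W$ be a reduced conjugacy, analytic near $(s_0,0,0)$, with $W(s,0,0)=0$. Then $W$ extends analytically to a neighbourhood of $\Lambda\times\{0\}\times\{0\}$.*

*Remarks.* 1. The extension is again a reduced conjugacy. By iteration, $W$ continues along any path on which the two equations have this form.

2. The neighbourhood includes $\varepsilon=0$. Continuation by the flows alone would lose a factor $e^{C/|\varepsilon|}$.

*Proof.* Let $e^{i\varphi}$ be the direction of $\Lambda$. Choose a product $\mathcal Q$ of segments $e^{i\varphi_j}[-r,r]$ in the $t'$-space on which $\varepsilon\in ie^{i\varphi}\mathbb R$. Take a small disc $\Delta$ centred at $s_0$ and a thin open rectangle $\mathcal R$ around $\Lambda$. For $s\in\mathcal R$, let $\sigma(s)\in\Delta$ be the projection of $s$, parallel to $\Lambda$, onto the perpendicular through $s_0$.

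Let $t'\in\mathcal Q$ with $\varepsilon\ne0$. If $\zeta$ solves the $i$-th equation, then $y=\zeta+\varepsilon Q_i(s,0,t)$ satisfies
$$|y'-y/\varepsilon|\le C(|y|+|\varepsilon|).$$
On lines parallel to $\Lambda$, the form $ds/\varepsilon$ is imaginary. By Gronwall's lemma, the flow $\phi_i^{s\to\sigma}$ between two points of such a line in $\mathcal R$ satisfies
$$|\phi_i^{s\to\sigma}(\zeta)|\le C(|\zeta|+|\varepsilon|).$$
For $\zeta$, $t''$ and $r$ small, and $\sigma\in\Delta\cap\mathcal R$ on the line through $s$, we may thus define
$$W^\sigma(s,\zeta,t)=\phi_2^{\sigma\to s}\big(W(\sigma,\phi_1^{s\to\sigma}(\zeta),t)\big).$$
These functions are bounded uniformly in $t'$.

For fixed $t'$, the expression is holomorphic in $(\sigma,s,\zeta,t'')$ near each such point. Its derivative in $\sigma$ is a multiple of the defect of $W$, so it is congruent to $0$. Hence $\Pi W^\sigma$ is locally independent of $\sigma$. It follows that
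$$\widetilde W(s,\zeta,t)=\Pi W^{\sigma(s)}(s,\zeta,t)$$
is holomorphic in $(s,\zeta,t'')$ for $s\in\mathcal R$. It is uniformly bounded, and continuous in $t'\in\mathcal Q\setminus\{\varepsilon=0\}$. For $s\in\Delta\cap\mathcal R$, moving $\sigma$ from $\sigma(s)$ to $s$ shows that $\widetilde W=W$.

Expand $\widetilde W$ in products of Chebyshev polynomials on $\mathcal Q$. The coefficients $c_\alpha(s,\zeta,t'')$ are integrals over $\mathcal Q$, so they are holomorphic and uniformly bounded for $s\in\mathcal R$. If $r$ is small, $W$ is bounded on the polydisc $|t'_j|\le3r$. This polydisc contains the Bernstein ellipses of parameter $4$. Therefore $|c_\alpha|\le C4^{-|\alpha|}$ for $s\in\Delta\cap\mathcal R$.

By the two-constants theorem, on each compact subset of $\mathcal R$ we have $|c_\alpha|\le C4^{-\vartheta|\alpha|}$ for some $\vartheta>0$. The Chebyshev series thus converges normally for $s$ near $\Lambda$ and $t'$ in a complex neighbourhood of $\mathcal Q$. Its sum equals $W$ near $s_0$. ∎

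### 4.3. Conjugacies at a turning point.

Under $x\mapsto-x$, equation (3.5) becomes
$$\varepsilon\frac{d\zeta}{dx}=x\zeta+\varepsilon Q^*(x,\zeta,t),\qquad Q^*(x,\zeta,t)=-Q(-x,\zeta,t).\tag{4.2}$$

**Proposition 4.3.** *Let $x_1<0$, and let $Q$ be analytic near $[x_1,-x_1]\times\{0\}\times\{0\}$. Let $W$ be a reduced conjugacy from (3.5) to (4.2), analytic near $(x_1,0,0)$, with $W(x,0,0)=0$ and $W_\zeta(x_1,0,0)\ne0$.*

*Then there are $r,K>0$ such that $W$ continues along $[x_1,-r]$ and, for $K|\eta|\le|x|\le r$,*
$$W(x,\zeta,t)=W^{\rm s}(x,\zeta,t)+W^{\rm f}(\eta/x,\zeta,t).\tag{4.3}$$
*Here $W^{\rm s}$ is analytic near $\{|x|\le r\}\times\{0\}\times\{0\}$, and $W^{\rm f}$ is analytic near the origin, with $W^{\rm f}(0,\cdot,\cdot)=0$. At $t=0$, both $W$ on $[x_1,-r]$ and $W^{\rm s}$ on the disc are nonzero multiples of $\zeta$.*

*Remark.* For $K$ large and $(\zeta,t)$ small, $W$ is therefore as small as we wish on this domain, and $1/W_\zeta$ is bounded. The defect is bounded, and the domain in $x$ does not depend on $t''$. So (4.1) gives $|\mathcal E|+|\mathcal E_\zeta|\le C|d|$.

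*Proof.* Let $\Omega$ be a small convex neighbourhood of $[x_1,-x_1]$, symmetric about $0$. Let $\mathcal F$ be the ring of formal series $\sum f_{j\alpha}(x)\zeta^jt^\alpha$ with the following property: $f_{j\alpha}$ is holomorphic on $\Omega\setminus\{0\}$, with a pole of order at most $\max\{\nu:\eta^\nu\text{ divides }t^\alpha\}$.

This ring is stable under $\Pi$, under $\varepsilon/x$ and $(\varepsilon/x)\partial_x$, and under substitution of series without constant term. We first show that $W\in\mathcal F$.

Iteration in the equation $\hat\zeta=(\varepsilon/x)(\hat\zeta'-Q(x,\hat\zeta,t))$ gives a formal solution $\hat\zeta(x,t)\in\mathcal F$ of (3.5). Put $y=\zeta-\hat\zeta$ and $\beta=Q_\zeta(x,\hat\zeta,t)$. There is a series $w=y+\sum_{j\ge2}w_j(x,t)y^j$ in $\mathcal F$ which transforms (3.5) into
$$\varepsilon w'=(x+\varepsilon\beta)w .$$
Indeed, the equation for $w_j$ reads
$$(j-1)xw_j=-\varepsilon\big(w_j'+(j-1)\beta w_j+\text{terms already known}\big),$$
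and it too is solved by iteration in $\mathcal F$. The series $w^*=w(-x,\zeta,t)$ linearizes (4.2), with $\beta^*=-\beta(-x,t)$.

In these coordinates, $W$ becomes a series $\sum_{j\ge0}G_j(x,t)w^j$, with coefficients holomorphic near $x_1$. It satisfies
$$\varepsilon G_j'+\big((j-1)x+\varepsilon(j\beta-\beta^*)\big)G_j\equiv0 .$$
For $j\ne1$, induction shows that $G_j$ is congruent to a multiple of every power of $\varepsilon$. So $G_j\equiv0$. For $j=1$, we obtain $G_1'\equiv(\beta^*-\beta)G_1$.

The series $\beta^*-\beta$ is even in $x$, so it has no residue. It therefore has a primitive $\chi\in\mathcal F$. Hence $G_1\equiv c(t)e^\chi$ for a formal series $c$ with $c(0)\ne0$, and
$$W=\Pi\big[(w^*)^{-1}(c\,e^\chi w)\big]\in\mathcal F .$$
At $t=0$ this is $c(0)e^{\chi(x,0)}\zeta$, with $\chi(\cdot,0)$ holomorphic on $\Omega$.

Now apply Proposition 4.2 in the local coordinate $s=x^2/2$. The series $W$ converges near $(x,0,0)$ for every $x\in\Omega\setminus\{0\}$, and it is single-valued because its coefficients are. By compactness, $W$ is holomorphic and bounded on the product of a neighbourhood of $[x_1,-r]\cup\{|x|=r\}$ and a fixed polydisc.

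Consider its Laurent series in $x$. For $j\ge1$, the coefficient $W_j(\zeta,t)$ of $x^{-j}$ is bounded by $Cr^j$. It is divisible by $\eta^j$, since $W\in\mathcal F$. As $\eta$ is a monomial, the Schwarz lemma gives $|W_j/\eta^j|\le CK_0^j$ for some $K_0$. Take for $W^{\rm s}$ the regular part of the Laurent series, and put $W^{\rm f}(\rho,\zeta,t)=\sum_{j\ge1}(W_j/\eta^j)\rho^j$. ∎

### 4.4. Comparison of solutions.

**Lemma 4.4.** *Let $\varepsilon>0$ and $f_i=\mu(s)\zeta+\varepsilon Q_i$. Consider a path of bounded length along which $\operatorname{Re}(\mu\,ds)\le0$, and families of solutions $\zeta_i(s;Y)$ along it. Suppose that $|\mathcal E|+|\mathcal E_\zeta|\le C|d|$ and that $1/W_\zeta$ is bounded along $\zeta_1$. Suppose also that $W(\zeta_1)$ and $\zeta_2$ stay in a disc on which $Q_2$ has bounded first and second derivatives in $\zeta$. Put*
$$e_0=W(\zeta_1)-\zeta_2,\qquad e_1=\log\frac{\partial_Y[W(\zeta_1)]}{\partial_Y\zeta_2}.$$
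*Then $|e_0|+|e_1|$ is bounded by a constant times the sum of its initial value and $|d|/\varepsilon$.*

*Proof.* Direct differentiation gives
$$e_0'=\frac\mu\varepsilon e_0+Q_2(W)-Q_2(\zeta_2)+\frac{\mathcal E}\varepsilon,\qquad e_1'=\partial_\zeta Q_2(W)-\partial_\zeta Q_2(\zeta_2)+\frac{\mathcal E_\zeta}{\varepsilon W_\zeta}.$$
Apply Gronwall's lemma to the first equation, then integrate the second. ∎

### 4.5. The obstruction at a jump point.

Here $d=0$, the parameter is a single variable $\tau$, and $\varepsilon=\tau^l$. Consider a jump arc with $\lambda=\lambda(\tau)$, and its thin equation (3.6). Let $s_J$ be the value of $s$ at the jump point for $\tau=0$, and let $s_1>s_J$ be another value on the arc.

**Proposition 4.5.** *Let $Q_1$ be analytic near $[s_J,s_1]\times\{0\}\times\{0\}$. There is no conjugacy $W$ from $\varepsilon\,d\zeta/ds=\zeta+\varepsilon Q_1$ to the thin equation of the jump arc which is analytic near $(s_1,0,0)$ and satisfies $W(s,0,0)=0$.*

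*Proof.* With $z=\varepsilon v$, system (3.1) gives
$$\varepsilon v'(vA+p)=vB+q .$$
For $x\ne0$ it has a unique formal solution $\hat v=\sum v_j(x)\tau^j$ with $v_0=-q_0/B_0$. We obtain two incompatible estimates for it.

*Lower bound.* Put $v=f/x$ and $\rho=\varepsilon/x^3$. The equation becomes
$$\rho\,(xf_x-3\rho f_\rho-f)(fA+xp)=fB/x+q ,$$
where $B/x=B_\lambda/x+\langle x\rho\rangle$. It has a formal solution $f=\sum f_j(x,\tau)\rho^j$ with analytic coefficients.

Write $A_*=A_0(0)$, $B_*=B_0'(0)$ and $c_j=f_j(0,0)$. Then $c_0=-q_0(0)/B_*\ne0$ and
$$B_*c_j=-A_*\sum_{i+i'=j-1}(1+3i)\,c_ic_{i'} .$$
The numbers $\tilde c_j=c_j/\big(c_0(-A_*c_0/B_*)^j\big)$ are positive and satisfy $\tilde c_j\ge(3j-2)\tilde c_{j-1}$. Hence $\tilde c_j\ge j!$. Now $c_j$ is the coefficient of $x^{-1-3j}$ in $v_{lj}$. By Cauchy's inequality,
$$\max_{|x|=r}|v_{lj}|\ge|c_0|\,|A_*c_0/B_*|^j\,j!\,r^{-1-3j}.\tag{4.4}$$

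*Upper bound.* Treat $\varepsilon$ and $\tau$ as independent. The first equation has a formal solution $\hat\zeta=\sum_{j\ge1}\zeta_j(s,\tau)\varepsilon^j$. It satisfies the classical Gevrey estimate $|\zeta_j|\le CC_1^jj!$ on a fixed neighbourhood of $(s_J,0)$ [CRSS]. Substitute $s=s(x,\tau)$ and $\varepsilon=\tau^l$. For a sufficiently large $C_2$, independent of the small radius $r$, we obtain a series of finite norm
$$\Big\|\sum a_j\tau^j\Big\|=\sum_j\frac{\sup_{|x|=r}|a_j|}{C_2^{j/l}\,(j/l)!},$$
where $y!$ denotes the Gamma function at $1+y$.

This is a Banach algebra norm, since $y!\,y'!\le(y+y')!$. The element $\tau$ has spectral radius zero. So does every series without constant term, since it lies in the closed ideal generated by $\tau$. Substituting such series into a convergent power series therefore preserves the algebra, with the same $C_2$. The same holds on arcs of the circle.

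Suppose that $W$ exists. By Proposition 4.2 it continues along the jump arc up to $x=-r$, and then once around $|x|=r$. It carries $\hat\zeta$ to the unique formal solution without constant term of the thin equation. Hence, on each of finitely many arcs of the circle, $\hat v$ is a convergent function of $x$, $\tau$ and $\hat\zeta$. It follows that
$$\max_{|x|=r}|v_{lj}|\le C(r)\,C_2^j\,j!$$
for every small $r$. This contradicts (4.4) when $r^3<|A_*c_0/B_*|/C_2$. ∎

## 5. Application to canard cycles.

### 5.1. From holonomies to conjugacies.

**Lemma 5.1.** *Suppose that $g=Y+\varepsilon\kappa$ with $\kappa(Y_*,0)=0$, and that $H\equiv0$ modulo $d$, where $d$ is as in Section 4.1.*

(a) *There is a reduced conjugacy $V_1$ from the equation (3.7) with index $-$ to that with index $+$. It is analytic for $s$ near $Y_*$ and $|Z|\le3/2$, and $V_1=\Pi(e^{-\kappa})Z+\langle\varepsilon\rangle$. Near $Z=1$ it is congruent to an analytic function $V$ such that $V(s,Z_-(s;Y),t)=Z_+(s;g(Y))$ for $s$ near $Y$.*

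(b) *Put $V_2(s,v,t)=V_1(s,\varepsilon v,t)/\varepsilon$. Then $W=\Pi(\Theta_+\circ V_2\circ\Theta_-^{-1})$ is a reduced conjugacy between the two thin equations, for $s$ near $Y_*$. It satisfies $W(s,0,0)=0$ and $W_\zeta(s,0,0)\ne0$.*

*Proof.* We may assume that $|\kappa|<1/10$. For $|\operatorname{Re}\theta|<1/2$ and $|\operatorname{Im}\theta|<3\pi$, define $Y$ and $\tilde\theta$ by
$$S_-(\theta;Y)=s=S_+(\tilde\theta;g(Y)).$$
The first equation gives $Y=s-\varepsilon\theta+\langle\varepsilon^2\rangle$. After division by $\varepsilon$, the second gives $\tilde\theta=\theta-\kappa(s,t)+\langle\varepsilon\rangle$. The function $V=e^{\tilde\theta}$ is a possibly multivalued function of $Z=e^\theta$. It maps solutions to solutions, so its defect is zero.

Replacing $\theta$ by $\theta+2\pi i$ replaces $Y$ by $h_-^{-1}(Y)$. Moreover
$$S_+\big(\tilde\theta+2\pi i;\,g(h_-^{-1}Y)\big)=S_+\big(\tilde\theta;\,g(h_+h_-^{-1}Y)\big),\qquad h_+h_-^{-1}Y=Y+\langle\varepsilon d\rangle .$$
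After division by $\varepsilon$, the equations for $\tilde\theta(\theta)$ and for $\tilde\theta(\theta+2\pi i)-2\pi i$ are therefore congruent. So are their solutions. Thus $V_1=\Pi V$ is single-valued on $e^{-1/2}<|Z|<e^{1/2}$, and
$$Z\,\partial_ZV_1-V_1\equiv\varepsilon\big(P_+(s,V_1,t)-\partial_sV_1-P_-\,\partial_ZV_1\big).\tag{5.1}$$

The polar part of the Laurent series of $V_1$ in $Z$ is divisible by $\varepsilon$. The regular part is close to $e^{-\kappa}Z$, so it takes its values in the domain of $P_+$. Suppose that the polar part is divisible by $\varepsilon^j$. Then the right side of (5.1) is holomorphic in the disc, up to a multiple of $\varepsilon^{j+1}$.

Take polar parts in (5.1) and apply $\Pi$. The operator $Z\partial_Z-1$ multiplies $Z^{-i}$ by $-(i+1)\ne0$. Hence the polar part of $V_1$ is divisible by $\varepsilon^{j+1}$. By induction it vanishes, which proves (a).

It follows that $V_2$ is analytic, and that it is a conjugacy between the equations $\varepsilon v'=v+P_\pm(s,\varepsilon v,t)$. At $t=0$ it is affine in $v$, with slope $e^{-\kappa}$. The conjugacy equation at $t=0$ shows that it sends $v_-$ to $v_+$. This proves (b). ∎

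### 5.2. Canards without head.

*Proof of Proposition 3.7.* If $d=1$, take $F=0$. Indeed $M'=O(1/\varepsilon)$, and $|\delta|$ is at least a power of $\varepsilon$.

Otherwise apply Lemma 5.1. Choose $s_1$ in the domain that it provides, the same for both sides. This choice does not affect $D_\pm$. Reflecting the right half of $\mathcal C$, we regard $W$ as a conjugacy from (3.5) to (4.2) near $x_1=-\sqrt{2s_1}$. Proposition 4.3 applies to it.

For $Y\in\mathbb D$, we compare the two solutions defining $D_\pm(Y)$, through the quantities $e_0,e_1$ of Lemma 4.4. There are three steps.

1. Use $V_1$ along the segment from $Y$ to $s_1$. Both solutions exist there by (3.8), since $|\kappa|<1/10$. At $s=Y$, the errors are $O(|d|)$ by Lemma 5.1 (a) and (4.1). At $s_1$ they are therefore $O(|d|/\varepsilon)$.

2. Pass to thin coordinates. Division by $\varepsilon$ multiplies $e_0$ by $1/\varepsilon$. The maps $\Theta_\pm$ are local diffeomorphisms, applied at points which tend to $v_\pm(s_1)$. Applying $\Pi$ changes values and first derivatives by $O(|d|)$. The errors are now $O(|d|/\varepsilon^2)$.

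3. Use $W$ from $x_1$ to $-K\eta$. Both solutions are $o(1)$ there. By Lemma 4.4 and the remark after Proposition 4.3, the errors remain $O(|d|/\varepsilon^2)$.

With $x=\eta X$, equation (3.5) becomes the regular equation
$$d\zeta/dX=X\zeta+\eta\,Q(\eta X,\zeta,t),$$
and likewise for (4.2). Let $T$ and $T^*$ be their transition maps from $X=-K$ to $X=0$. They are analytic in $(\zeta,t)$, and they reduce to $e^{-K^2/2}\zeta$ at $t=0$. For small $t$, they are defined on a disc independent of $K$. By (4.3),
$$\psi(\cdot,t)=T^*\circ W(-K\eta,\cdot,t)\circ T^{-1}$$
is analytic in $(w,t)$ near the origin, and $\psi_w(0,0)\neq0$.

Applying $T^*$ to the comparison at $x=-K\eta$, we find that a holomorphic logarithm of $\psi_w(D_-,t)\,D_-'/D_+'$ is $O(|d|/\varepsilon^2)$ on $\mathbb D$. By Cauchy's inequality, on a smaller disc,
$$\big(M-\log\psi_w(D_-,t)\big)'=O(|d|/\varepsilon^2)=O(|\delta|\varepsilon^{-N}).$$
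The functions $M$ and $D_-$ are real on the real axis. The estimate therefore persists if we replace $\log\psi_w$ by the series $F$ formed with the real parts of its coefficients. ∎

### 5.3. Canards with head.

*Proof of Proposition 3.8.* Suppose that $d\ne1$. Restrict the analytic family to the curve $t'=(\tau,\dots,\tau)$, $t''=0$. On this curve $H=0$ and $\varepsilon=\tau^l$ for some $l\ge2$.

By (3.12), $g_Y=1+\langle\varepsilon\rangle$. Add a function of $\tau$ to the primitive $s$ on $J_1$, and relabel $Y_*$, so that $g(Y_*,\tau)=Y_*=\ell_+$. Then $g=Y+\varepsilon\kappa$ with $\kappa(Y_*,0)=0$.

Lemma 5.1, with $d=0$, gives an invertible conjugacy between the thin equation of $J_1$ and that of the repelling half of $\mathcal C$. It is defined near some $s_1$ slightly smaller than $\ell_+$.

The jump point has coordinate $s_J=\ell_+-\ell_J>0$. So the equation of the repelling half has the form (3.6) near the whole segment $[s_J,s_1]$. The inverse of our conjugacy contradicts Proposition 4.5. ∎

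This completes the proof of Theorem 3.2.

## 6. Historical remarks.

The finite cyclicity conjecture and its relation to Hilbert's sixteenth problem are presented in Roussarie's book [R2]. It is known, without non-degeneracy conditions, for saddle loops [R1] and for two-saddle cycles [G2]. The uniform bound for polynomial fields of given degree is the main theorem of [O]. It contains Theorem 3.2 when the family is polynomial of bounded degree. Gulkanov [Gu] derives from that work a bound for generic smooth families, which does not apply to a prescribed analytic family. We use neither result.

The study of multiple canard cycles by the slow divergence integral is due to Dumortier and Roussarie [DR1]. See [D] and the book [DDR] for the bounds at finite multiplicity. Infinite codimension was treated in [DR2] for the slow-fast Hopf point itself, in analytic Liénard families. Huzak's normal form [H] removes the Liénard assumption near that point. This reduction is local, and it does not describe a canard cycle of fixed size.

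The closest work in method is that of Bobieński and Gavrilov [BG], following [BMN] and [G2]. They count limit cycles by means of complex holonomies, for perturbations of one integrable quadratic slow-fast system. Their perturbation is taken small after $\varepsilon$ has been fixed, and their limit periodic set also contains two saddles. The idea of replacing singular transition maps by analytic holonomies comes from these papers. Here all parameters tend to zero independently, and no first integral is assumed.

Several other ingredients are borrowed. The construction of $V$ in Lemma 5.1 is the path lifting of Mattei and Moussu [MM]. Principalization of Bautin ideals is used in [G1], and derivation and division in [R2]. The last part of the proof of Proposition 4.2 is Bernstein's argument for separate analyticity [B].

Equation (3.5) is the quasi-linear form at a turning point studied by Fruchard and Schäfke [FS]. Formula (4.3) is a convergent instance of their composite expansions, and the ring $\mathcal F$ encodes the bound on pole orders which such expansions satisfy. On an annulus, these are the monomial expansions of [CMS].
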